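\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,amsrefs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\Flat}{\mathsf{Flat}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Length spectra, area, and strata of flat metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu proved that, over a stratum of flat metrics with enough zeroes, a set of simple closed curves is spectrally rigid exactly when it is dense in the space of projective measured foliations. He also bounded from below the dimension of the isospectral families that occur when it is not dense. We give a short construction of these families, with the same hypothesis and the same bound, that uses no train tracks. It rests on the fact that the area of a quadratic differential is both an intersection number and a bilinear function of holonomy coordinates.
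\end{abstract}

\maketitle


\section{Introduction}\label{intro}

Duchin, Leininger, and Rafi \cite{DLR} showed that the lengths of the curves in a set $\Sigma$ of simple closed curves determine a flat metric precisely when $\Sigma$ is dense in $\PMF(S)$. Fu \cite{Fu} showed that density remains necessary when the metric is known to lie in a given stratum, provided that the stratum is large. This paper gives a simpler proof of Fu's result.

Throughout, $S$ is a closed oriented surface of genus $g$ with $n$ marked points, and
\[
N=6g+2n-6\geq 4.
\]
A stratum, always assumed nonempty, is labelled by $\alpha=(\alpha_1,\dots,\alpha_k;\varepsilon)$. The $\alpha_j$ are the orders at the $k_0=k-n$ unmarked zeroes and at the $n$ marked points, and $\varepsilon=\pm1$ records the holonomy. The remaining notation is explained in Sections~\ref{flat}--\ref{foliations}.

\begin{theorem}[Fu]\label{rigid}
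Assume that $2k_0-2g+\varepsilon+1>0$. The sets of simple closed curves that are spectrally rigid over $\Flat(S,\alpha)$ are exactly those that are dense in $\PMF(S)$.
\end{theorem}

Dense sets are rigid over all of $\Flat(S)$ by \cite{DLR}*{Theorem~2}, and we quote this just as Fu does. The content of Theorem~\ref{rigid} is the converse, which has the following quantitative form.

\begin{theorem}[Fu]\label{family}
Assume that $2k_0-2g+\varepsilon+1>0$, and let $\Sigma$ be a set of simple closed curves that is not dense in $\PMF(S)$. Then $\lambda_\Sigma$ is constant on a real-analytic submanifold $\Omega_\Sigma\subset\Flat(S,\alpha)$ of dimension at least $2k_0-2g+\varepsilon+1$. In particular, $\Flat(S)$ contains such a family of dimension at least $6g+2n-8$.
\end{theorem}

The families in \cite{DLR} are built by hand, and have dimension $2g-3$ on closed surfaces. Fu obtains his from a dimension count. He constructs two train tracks on a pants decomposition, and uses mapping classes to make one carry $\Sigma$ and the other carry the directional foliations of a flat metric. Averaging over directions gives a map from flat metrics to weights on the second track, and $\lambda_\Sigma$ is constant on its fibers. To show that this map is smooth, he constructs $N$ curves, solves for the weights in terms of intersection numbers with them, and proves that flat geodesics are combinatorially stable at generic metrics.

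We keep Fu's plan of moving by mapping classes, averaging over directions, and counting dimensions, but we need none of these constructions. The identity between area and intersection number replaces the pair of tracks. The auxiliary curves and the map to weights disappear, because a linear relation among intersection numbers integrates to the same relation among lengths, so a basis can be chosen from $\Sigma$ itself. Baire's theorem replaces the stability analysis. No step is divided into cases.

The facts about area that we use are classical. The splitting of holonomy coordinates into a vertical and a horizontal foliation goes back to Masur \cite{M} and Veech \cite{Ve}, and has a global form due to Gardiner and Masur \cite{GM}. It is the flat counterpart of the pairing between dual train tracks \cite{PH}. Our contribution is to apply it here. We do not discuss the separate theorem in \cite{Fu} on local rigidity for non-simple curves.

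\medskip
\noindent\textbf{Outline of paper.} Sections~\ref{flat} and~\ref{holonomy} fix notation and show that a length function is analytic on some open set. Section~\ref{foliations} shows that intersection number is bilinear on a product of two open sets of foliations. In Section~\ref{deformation} we deduce that the lengths of the curves in $\Sigma$ locally span a space of dimension at most $N$, and both theorems follow.


\section{Flat Metrics and Length Spectra}\label{flat}

Let $QD(S)$ be the space of nonzero quadratic differentials on $S$, holomorphic except for possible simple poles at the marked points, up to isotopy rel marked points. The \emph{cone points} of $q\in QD(S)$ are its zeroes and the marked points. Away from them $q$ has natural coordinates $(u,v)\in\R^2$, unique up to sign and translation, and these define a Euclidean cone metric. We write $\Flat(S)$ for the quotient of $QD(S)$ by rotation and scaling, and regard its points as metrics of area one. Fixing the data $\alpha$ gives the strata $QD(S,\alpha)$ and $\Flat(S,\alpha)$; here $\varepsilon=1$ when $q$ is the square of an Abelian differential, and $\varepsilon=-1$ otherwise. The mapping class group preserves each stratum.

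The \emph{principal stratum} consists of the differentials with $4g+n-4$ simple zeroes and a simple pole at each marked point. It has $\varepsilon=-1$, and it is nonempty because $N\geq4$; see \cite{MS2}.

A \emph{curve} is a homotopy class of essential, non-peripheral simple closed curves in the complement of the marked points. Its length $\ell(\gamma,\rho)$ in $\rho\in\Flat(S)$ is the infimum of the lengths of its representatives. The infimum is attained by a geodesic that is a limit of representatives. This geodesic can be chosen to be a finite concatenation of \emph{saddle connections}, that is, of straight segments between cone points \cite{DLR}*{Section~2}. For a set of curves $\Sigma$, put
\[
\lambda_\Sigma(\rho)=\big(\ell(\gamma,\rho)\big)_{\gamma\in\Sigma}.
\]
We call $\Sigma$ \emph{spectrally rigid} over a set of metrics if $\lambda_\Sigma$ is injective on that set.


\section{Holonomy Coordinates and Length Functions}\label{holonomy}

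We recall the standard charts on a stratum \cites{Ve,MS1}. Let $q\in QD(S,\alpha)$, and let $DS\to S$ be the double cover on which $du$ and $dv$ become single-valued. It is branched over the cone points of odd order, and is disconnected if $\varepsilon=1$. Let $DC$ be the preimage of the set of cone points, and let
\[
E=H^1(DS,DC;\R)^-
\]
be the $(-1)$-eigenspace of the deck involution. The \emph{holonomy coordinates} $(x,y)=([du],[dv])$ identify a neighborhood of $q$ in its stratum with an open subset of $E\times E$. To recover the differential $q(x,y)$, fix a triangulation of $q$ by saddle connections, and redraw each triangle so that each lifted edge $e$ becomes the vector $(x(e),y(e))$. The differentials in the chart are compared by the homeomorphisms that are affine on each triangle. These are nearly isometric for nearby differentials, so each $\ell(\gamma,\cdot)$ is continuous.

The dimension of $E$ is $2g+k-1$ if $\varepsilon=1$ and $2g+k-2$ if $\varepsilon=-1$. For the principal stratum it is $N$. Requiring that the area be one and that a chosen edge be horizontal cuts out a chart on $\Flat(S,\alpha)$. Thus $\Flat(S,\alpha)$ is a real-analytic manifold, and
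\begin{equation}\label{dimension}
\dim\Flat(S,\alpha)=4g+2k+\varepsilon-5=N+(2k_0-2g+\varepsilon+1).
\end{equation}

\begin{lemma}\label{analytic}
Let $\gamma$ be a curve. Every nonempty open set $U\subset\Flat(S,\alpha)$ has a nonempty open subset on which $\ell(\gamma,\cdot)$ is real-analytic.
\end{lemma}

\begin{proof}
We may assume that $U$ lies in a chart. For $s\in H_1(DS,DC;\mathbb Z)$, consider the function $|s|=\sqrt{x(s)^2+y(s)^2}$ on $U$. A geodesic is a concatenation of saddle connections, so at each point of $U$ the function $\ell(\gamma,\cdot)$ agrees with one of the countably many finite sums $|s_1|+\dots+|s_m|$. The set where it agrees with a given sum is closed in $U$. By Baire's theorem, one of these sets contains a nonempty open set. Shrink this open set until each of the corresponding $|s_j|$ vanishes either everywhere or nowhere on it. The sum is then real-analytic.
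\end{proof}


\section{Measured Foliations and Area}\label{foliations}

We use the following parts of Thurston's theory; see \cites{FLP,I}. The space $\MF(S)$ of measured foliations is homeomorphic to $\R^N\smallsetminus\{0\}$, and its projectivization $\PMF(S)$ is a sphere of dimension $N-1$. Curves are points of $\MF(S)$. Their geometric intersection number extends to a continuous function $i$ on $\MF(S)\times\MF(S)$ that is homogeneous in each variable and vanishes on the diagonal. Every mapping class group orbit in $\PMF(S)$ is dense. A pseudo-Anosov class has an attracting and a repelling fixed point in $\PMF(S)$, and its iterates converge to the first uniformly on compact sets that miss the second.

For $q\in QD(S)$ and $\theta\in\R/\pi\mathbb Z$, let $\nu_q(\theta)$ be the foliation with transverse measure $|\cos\theta\,du+\sin\theta\,dv|$. It depends continuously on $(q,\theta)$. The foliations $\nu_q(0)$ and $\nu_q(\pi/2)$ are the \emph{vertical} and \emph{horizontal} foliations of $q$.

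Length and area can both be read from these foliations. If $q$ has area one and induces $\rho$, then
\begin{equation}\label{length}
\ell(\gamma,\rho)=\frac12\int_0^\pi i(\nu_q(\theta),\gamma)\,d\theta.
\end{equation}
This is \cite{DLR}*{Lemma~9}: a flat geodesic minimizes transverse measure for every $\theta$, and $\int_0^\pi|\cos\theta|\,d\theta=2$. For every $q$ we also have the classical identity
\begin{equation}\label{area}
\operatorname{area}(q)=i\big(\nu_q(0),\nu_q(\pi/2)\big).
\end{equation}
Indeed, when the coordinate $y$ is a rational class, the surface is a union of horizontal cylinders, and both sides are the sum of height times circumference. The general case follows by continuity.

The next proposition is the main step. It uses the principal stratum, whichever stratum appears in Theorem~\ref{family}.

\begin{prop}\label{bilinear}
There are an $N$-dimensional real vector space $E$ with a bilinear form $\langle\cdot,\cdot\rangle$, nonempty open sets $X,Y\subset E$, and open embeddings $F\colon X\to\MF(S)$ and $G\colon Y\to\MF(S)$ such that
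\[
i(F(x),G(y))=\langle x,y\rangle\qquad\text{for all }x\in X,\ y\in Y.
\]
\end{prop}

\begin{proof}
Take a holonomy chart on the principal stratum, and shrink it to a product $X\times Y\subset E\times E$. Corresponding triangles of $q(x,y)$ and $q(x,y')$ have edges with the same $u$-components, so the affine map between them preserves $du$. Hence the vertical foliation of $q(x,y)$ depends only on $x$; call it $F(x)$. Likewise the horizontal foliation $G(y)$ depends only on $y$. By \eqref{area},
\[
i(F(x),G(y))=\operatorname{area}(q(x,y))=\frac12\int_{DS}x\wedge y,
\]
and we define $\langle x,y\rangle$ by the last expression.

This form is nondegenerate. All cone points have odd order, so the deck involution fixes $DC$ pointwise, and the exact sequence of the pair gives $E=H^1(DS;\R)^-$. The cup product on $H^1(DS;\R)$ is nondegenerate and invariant under the involution. The two eigenspaces are therefore orthogonal, and the product is nondegenerate on each.

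If $F(x)=F(x')$, then $\langle x-x',\cdot\rangle$ vanishes on the open set $Y$, so $x=x'$. Thus $F$ is a continuous injection between $N$-manifolds, and it is open by invariance of domain. The same argument applies to $G$.
\end{proof}

To move foliations into these open sets we use a standard consequence of north-south dynamics, which plays the same role in \cite{Fu}.

\begin{lemma}\label{move}
If $K\subsetneq\PMF(S)$ is closed and $O\subset\PMF(S)$ is open and nonempty, then some mapping class takes $K$ into $O$.
\end{lemma}

\begin{proof}
Since orbits are dense, we can conjugate a pseudo-Anosov class $\phi$ so that its repelling point misses $K$, and then choose a mapping class $h$ that takes its attracting point into $O$. For large $m$ we have $h\phi^m(K)\subset O$.
\end{proof}

Lemma~\ref{move} applies in particular to the set
\[
K(\rho)=\{[\nu_q(\theta)] : \theta\in\R/\pi\mathbb Z\}\subset\PMF(S),
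\]
where $q$ is any differential inducing $\rho$. To see this, note that any two distinct directions can be made vertical and horizontal by a linear change of the natural coordinates. By \eqref{area} their foliations have positive intersection number, and so are not proportional. Hence $K(\rho)$ is an embedded circle. It is a proper subset of $\PMF(S)$ because $N-1\geq3$.


\section{Isospectral Deformation Families}\label{deformation}

We first prove a statement that does not mention strata.

\begin{prop}\label{span}
Let $\Sigma$ be a set of curves that is not dense in $\PMF(S)$. There are curves $\gamma_1,\dots,\gamma_r\in\Sigma$, with $r\leq N$, and an open set $V\subset\Flat(S)$ that meets every mapping class group orbit, with the following property. For each $\gamma\in\Sigma$ there are constants $c_1,\dots,c_r$ such that
\[
\ell(\gamma,\rho)=\sum_{j=1}^r c_j\,\ell(\gamma_j,\rho)\qquad\text{for all }\rho\in V.
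\]
\end{prop}

\begin{proof}
Let $A$ and $B$ be the open subsets of $\PMF(S)$ obtained by projectivizing the sets $F(X)$ and $G(Y)$ of Proposition~\ref{bilinear}. The statement is unchanged if we apply a mapping class to $\Sigma$, so by Lemma~\ref{move} we may assume that $\Sigma\subset B$. Let
\[
V=\{\rho\in\Flat(S) : K(\rho)\subset A\}.
\]
This set is open, because $\nu_q(\theta)$ is continuous and $\theta$ ranges over a compact space. It meets every orbit, by Lemma~\ref{move} applied to $K(\rho)$.

Write each $\gamma\in\Sigma$ as $tG(y)$ with $t>0$ and $y\in Y$, and put $y_\gamma=ty\in E$. Choose $\gamma_1,\dots,\gamma_r\in\Sigma$ so that the $y_{\gamma_j}$ form a basis for the span of all the $y_\gamma$. Then $r\leq N$. Given $\gamma\in\Sigma$, write $y_\gamma=\sum_j c_jy_{\gamma_j}$. A foliation $\mu$ with $[\mu]\in A$ has the form $sF(x)$ with $s>0$, and so
\[
i(\mu,\gamma)=\langle sx,y_\gamma\rangle=\sum_j c_j\langle sx,y_{\gamma_j}\rangle=\sum_j c_j\,i(\mu,\gamma_j).
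\]
If $q$ has area one and induces $\rho\in V$, this holds for $\mu=\nu_q(\theta)$ and every $\theta$. Integrate over $\theta$ and apply \eqref{length}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{family}]
Take $V$ and $\gamma_1,\dots,\gamma_r$ from Proposition~\ref{span}. The stratum $\Flat(S,\alpha)$ is a union of orbits, so it meets $V$. Applying Lemma~\ref{analytic} $r$ times, we find a nonempty open subset $U$ of the stratum, contained in $V$, on which
\[
\big(\ell(\gamma_1,\cdot),\dots,\ell(\gamma_r,\cdot)\big)\colon U\to\R^r
\]
is real-analytic. Near a point where its rank is maximal, this map has constant rank. Its level set through that point is therefore locally a real-analytic submanifold $\Omega_\Sigma$ of codimension at most $r\leq N$. By Proposition~\ref{span}, $\lambda_\Sigma$ is constant on $\Omega_\Sigma$, and by \eqref{dimension},
\[
\dim\Omega_\Sigma\geq 2k_0-2g+\varepsilon+1.
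\]
For the principal stratum we have $k_0=4g+n-4$ and $\varepsilon=-1$, and this bound is $6g+2n-8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
If $\Sigma$ is not dense, then $\lambda_\Sigma$ is constant on the positive-dimensional family given by Theorem~\ref{family}, so it is not injective on $\Flat(S,\alpha)$. If $\Sigma$ is dense, then $\lambda_\Sigma$ is injective on $\Flat(S)$ by \cite{DLR}*{Theorem~2}, and hence on every stratum.
\end{proof}


\end{document}
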